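\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[a4paper,top=33mm,bottom=27mm,left=20mm,right=20mm]{geometry}

\title{Decomposition of bounded degree graphs into $H$-free subgraphs:\\ the clique is not the worst case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}
\maketitle

\begin{abstract}
For large $\Delta$, we show that $3.6\sqrt{\Delta}$ many $C_4$-free subgraphs suffice to decompose any graph with maximum degree $\Delta$. Some such graphs need $1.62\sqrt{\Delta}$, although $K_{\Delta+1}$ needs only $(1+o(1))\sqrt{\Delta}$. For other forbidden graphs the gap can be polynomial: we construct a connected bipartite graph $H$ such that $K_{\Delta+1}$ decomposes into $O(\Delta^{2/3})$ many $H$-free subgraphs, while some $\Delta$-regular graphs need $\Omega(\Delta^{8/11-\eps})$. This answers a question of Kang and Perarnau in the negative and disproves a conjecture of Foucaud, Krivelevich and Perarnau.
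\end{abstract}

\begin{quote}
\scriptsize Keywords: edge-colouring, degree Ramsey numbers, relative Tur\'an numbers, generalised quadrangles, random lifts.
MSC: 05C15, 05C35, 05C55, 05D40.
\end{quote}

\section{Introduction}

Our subject is the following problem.
\begin{quote}
\em
Among all graphs with maximum degree $\Delta$, is $K_{\Delta+1}$ the hardest one to split into subgraphs that avoid a given graph $H$?
\end{quote}
An edge-colouring is \emph{$H$-free} if it has no monochromatic copy of $H$. Write $\phi_H(G)$ for the fewest colours in an $H$-free colouring of $G$, and $\Phi_H(\Delta)$ for the supremum of $\phi_H(G)$ over all graphs $G$ with maximum degree at most $\Delta$. Determining $\Phi_H$ amounts to determining the multicolour degree Ramsey numbers of $H$.

Improving on a bound of $O(\Delta^{9/14})$ due to Jiang, Milans and West~\cite{JMW}, Kang and Perarnau~\cite{KP} proved that $\Phi_{C_4}(\Delta)=O(\sqrt{\Delta})$, and remarked that their method can give a constant below $45$. Their lower bound is the clique, for which $\phi_{C_4}(K_{\Delta+1})=(1+o(1))\sqrt{\Delta}$ by~\cite{CG,Irv}. We improve both bounds.

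\begin{theorem}\label{thm:c4}
As $\Delta\to\infty$,
\[
\left(4-\tfrac32\log_2 3-o(1)\right)\sqrt{\Delta}\;\le\;\Phi_{C_4}(\Delta)\;\le\;\left(\frac{\sqrt2}{1-\e^{-1/2}}+o(1)\right)\sqrt{\Delta}\;.
\]
In particular, $1.62\sqrt{\Delta}\le\Phi_{C_4}(\Delta)\le3.6\sqrt{\Delta}$ for all large $\Delta$.
\end{theorem}

So for $C_4$ the clique falls short of the worst case by a constant factor. Kang and Perarnau asked whether more than a constant factor can ever be lost.
\begin{quote}
\em
Does $\Phi_H(\Delta)=O(\phi_H(K_{\Delta+1}))$ hold for every $H$?
\end{quote}
Matchings must be excluded here, since $\Phi_H$ is infinite for them. The answer is known to be positive for $C_6$, $C_{10}$ and various complete bipartite graphs~\cite{KP,Tait}. There is also a density version. Let $\ex(n,\mathcal F)$ be the Tur\'an number of a family $\mathcal F$. Foucaud, Krivelevich and Perarnau~\cite{FKP} conjectured that every $\Delta$-regular graph has a spanning $\mathcal F$-free subgraph with minimum degree $\Omega(\ex(\Delta,\mathcal F)/\Delta)$; see~\cite[Conjecture~1]{PR}. Perarnau and Reed~\cite{PR} proved this whenever being $\mathcal F$-free also rules out locally injective homomorphisms from the members of $\mathcal F$.

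Our main result is that both statements fail by a power of $\Delta$, already for a single connected graph.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a connected bipartite graph $H$ with the following properties.
\begin{enumerate}
\item[(a)] $\ex(n,H)=\Theta(n^{4/3})$ and $\phi_H(K_n)=\Theta(n^{2/3})$.
\item[(b)] For all large $\Delta$ there is a $\Delta$-regular bipartite graph $G$ in which every $H$-free subgraph has at most $\Delta^{3/11+\eps}|V(G)|$ edges. Hence $\phi_H(G)\ge\frac12\Delta^{8/11-\eps}$.
\end{enumerate}
\end{theorem}
Note that $8/11>2/3$ and $3/11<1/3$. The graph $H$ is explicit, and $G$ is a random lift of $K_{\Delta,\Delta}$.

We prove Theorem~\ref{thm:c4} in Section~\ref{sec:c4}. As in~\cite{KP}, we repeatedly pull back a colouring of a clique along a random labelling of the vertices. The saving comes from resampling part of each label for each block of colours, which makes all degrees concentrate and removes the need for a repair phase. The lower bound is a short deduction from a recent preprint of Yang~\cite{Yang}, on which nothing else in the paper depends.

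We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. The graph $H$ is a hexagon in which every edge is replaced by a gadget $J$. In the symplectic quadrangle $W(q)$, the two terminals of any copy of $J$ are adjacent, so $W(q)$ is $H$-free because it has no hexagon. On the other hand, in any graph of comparable density a small random sample of the edges already contains copies of $J$ across most edges. It follows that dense $H$-free graphs are largely contained in a few $C_6$-free graphs, and a random host meets each of these in few edges. The idea of exploiting the rigidity of $W(q)$ through subdivided complete bipartite graphs comes from OpenAI's counterexample to the Erd\H{o}s--Simonovits compactness conjecture~\cite{OAI}. The final step follows the use of containers for random Tur\'an problems, as in~\cite{MS}, although we need no container theorem.

For completeness, we observe that the question has a positive answer whenever $H$ is not bipartite. Put $n=\Delta+1$ and $h=|V(H)|$, and take an $H$-free colouring of $K_n$ with $m=\phi_H(K_n)\le\lceil\log_2n\rceil$ colours. If $H'$ is a homomorphic image of $H$ with $r$ vertices, then $H$ lies in a blow-up of $H'$. By Erd\H{o}s's bound for complete $r$-partite hypergraphs~\cite{Erd}, each colour class therefore has $O(n^{r-\delta})$ copies of $H'$, where $\delta=h^{1-h}$. So a random set $S$ of $\lfloor n^{\delta/(2h)}\rfloor$ vertices is unlikely to span any monochromatic homomorphic image of $H$. Fix such an $S$, and a constant $t$ with $|S|^t\ge n$. Given $G$ with maximum degree at most $\Delta$, colour its vertices properly with elements of $S^t$. Colour each edge by the first coordinate in which its ends differ, together with the colour of the corresponding edge inside $S$. Every colour class maps homomorphically to a colour class inside $S$, and so $\phi_H(G)\le tm$.

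We have not determined the optimal constant in Theorem~\ref{thm:c4}. It would also be interesting to know for which bipartite $H$ the clique is extremal up to a constant factor.

\section{Some probabilistic and extremal tools}

The first two lemmas are standard; see for instance~\cite{MR}.

\begin{lemma}[Chernoff and Hoeffding bounds]
If $X$ is binomial with mean at most $\mu$ and $0\le t\le\mu$, then $\Pr(X\ge\mu+t)\le \e^{-t^2/(3\mu)}$. If $X$ is a sum of $n$ independent variables with values in $[0,c]$ and $t\ge0$, then $\Pr(X\ge\E X+t)\le \e^{-2t^2/(nc^2)}$.
\end{lemma}

\begin{lemma}[Lov\'asz Local Lemma]
Suppose that each event in a finite collection has probability at most $\rho$ and is mutually independent of all but at most $D\ge1$ of the others. If $4\rho D\le1$, then with positive probability none of them occurs.
\end{lemma}

We write $T[2]$ for the graph obtained from a graph $T$ by replacing each vertex with two vertices and each edge with a $K_{2,2}$. The three parts of the next lemma are due, respectively, to Bondy and Simonovits~\cite{BS}, to Grzesik, Janzer and Nagy~\cite{GJN}, and to Erd\H{o}s and Simonovits in the form given by Jiang and Seiver~\cite{JS}.

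\begin{lemma}\label{lem:ext}\leavevmode
\begin{enumerate}
\item[(a)] $\ex(n,C_6)=O(n^{4/3})$.
\item[(b)] $\ex(n,T[2])=O(n^{3/2})$ for every tree $T$.
\item[(c)] For every $\gamma\in(0,1)$ there is $K$ such that, for all $c\ge1$ and all large $N$, every $N$-vertex graph with at least $cN^{1+\gamma}$ edges has a subgraph with some number $n\ge1$ of vertices, minimum degree $d\ge cn^{\gamma}/K$ and maximum degree at most $Kd$.
\end{enumerate}
\end{lemma}

Lastly we need a version of Janzer's method for finding cycles without conflicts~\cite{Jan}, with walks weighted as in Kim, Lee, Liu and Tran~\cite{KLLT}. We include the proof.

\begin{lemma}\label{lem:cycle}
Let $k\ge2$, and let $\A$ be a nonempty graph with at most $N$ vertices, none of them isolated. Let each vertex and each edge of $\A$ carry at most four labels. Suppose that, for every vertex $T$ and label $z$, at most $\theta d(T)$ neighbours $T'$ of $T$ are such that $T'$ or $TT'$ carries $z$. If $40k^3\theta N^{1/k}<1$, then $\A$ has a closed walk of length $2k$ in which no two of the $2k$ vertices, and no two of the $2k$ edges, share a label.
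\end{lemma}
\begin{proof}
Let $M$ be the symmetric matrix with $M(T,T')=(d(T)d(T'))^{-1/2}$ for adjacent $T,T'$ and zeros elsewhere. The weight $w(\omega)$ of a walk $\omega$ is the product of the entries along it. Closed walks of length $2j$ have total weight $\tau_j=\operatorname{tr}M^{2j}$. As $1$ is an eigenvalue of $M$, we have $\tau_k\ge1$. H\"older's inequality then gives $\tau_{k-1}\le N^{1/k}\tau_k^{1-1/k}\le N^{1/k}\tau_k$.

Call a closed walk $(T_0,\dots,T_{2k-1})$ \emph{bad} if a label of $T_0$ or of $T_0T_1$ appears on the walk $\omega=(T_1,\dots,T_{k+1})$. Every closed walk of length $2k$ that fails the conclusion has a bad cyclic shift. The bad walks have total weight
\[
X=\sum_{\omega,T_0}w(\omega)M(T_0,T_1)M^{k-1}(T_{k+1},T_0)\;,
\]
where $T_0$ runs over the neighbours of $T_1$ for which $T_0$ or $T_0T_1$ shares a label with $\omega$. Since $\omega$ carries at most $10k$ labels, there are at most $10k\theta d(T_1)$ such neighbours. By the Cauchy--Schwarz inequality,
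\[
X^2\le\left(\sum_{\omega,T_0}\frac{w(\omega)M^k(T_1,T_{k+1})}{d(T_1)}\right)\left(\sum_{\omega,T_0}\frac{w(\omega)}{M^k(T_1,T_{k+1})}\cdot\frac{M^{k-1}(T_{k+1},T_0)^2}{d(T_0)}\right)\le10k\theta\tau_k\cdot\tau_{k-1}\;.
\]
For the second factor, we summed first over the walks $\omega$ with given ends and then over all neighbours $T_1$ of $T_0$. Hence $2kX<\tau_k$, and some closed walk has no bad shift.
\end{proof}

\section{Proof of Theorem~\ref{thm:c4}}\label{sec:c4}

The upper bound comes from iterating the next lemma. The underlying colouring of a clique is of the additive type used by Lazebnik and Woldar~\cite{LW}.

\begin{lemma}\label{lem:round}
Every graph $G$ with maximum degree at most $\Delta$ has a partial $C_4$-free colouring with $(1+o(1))\sqrt{2\Delta}$ colours that leaves at most $(\e^{-1}+o(1))\Delta$ uncoloured edges at each vertex. The error terms depend only on $\Delta$.
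\end{lemma}
\begin{proof}
Let $p$ be the least prime with $p^4\ge2\Delta$, so that $p^4=(2+o(1))\Delta$. Write $z_1,z_2$ for the coordinates of $z\in\F_{p^2}$ in a fixed basis over $\F_p$. The colouring is built in two phases.

\emph{Phase I.} We give each vertex $v$ a \emph{type} $(x_v,y_v)\in\F_{p^2}\times\F_p$, and we place each edge $uv$ in the \emph{block} $(x_ux_v)_1+y_u+y_v\in\F_p$. The types can be chosen so that, for every vertex $v$,
\begin{enumerate}
\item[(i)] each type appears at most $p/2+p^{2/3}$ times in $N(v)$, and
\item[(ii)] each block has at most $p^3$ edges at $v$.
\end{enumerate}
Indeed, if the types are independent and uniform, then these counts are binomial with means at most $p/2$ and $p^3/2$, respectively. By the Chernoff bound, (i) or (ii) fails at $v$ with probability $\exp(-\Omega(p^{1/3}))$. This event depends only on the types of $v$ and its neighbours, so the Local Lemma applies. Fix such types.

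\emph{Phase II.} Independently and uniformly, choose $w_{v,j}\in\F_p$ for every vertex $v$ and block $j$, and a priority in $[0,1]$ for every edge. Give each edge $uv$ of block $j$ the colour
\[
\bigl(j,\;(x_ux_v)_2+w_{u,j}+w_{v,j}\bigr)\in\F_p^2\;.
\]
If $v$ and $v'$ have the same type, then edges $uv$ and $uv'$ lie in the same block $j$. We say that these two edges \emph{clash} if moreover $w_{v,j}=w_{v',j}$. Simultaneously uncolour every edge that clashes with an edge of smaller priority, and every edge whose two ends have the same type. Almost surely, no two clashing edges both stay coloured.

Suppose that the four edges of a cycle $uvu'v'$ received the same colour, with first coordinate $j$. Taking alternating sums around the cycle in both coordinates gives $(x_u-x_{u'})(x_v-x_{v'})=0$, say $x_v=x_{v'}$. Comparing the colours of $uv$ and $uv'$ then gives $y_v=y_{v'}$ and $w_{v,j}=w_{v',j}$. So these edges clash. The partial colouring is therefore $C_4$-free, and it uses at most $p^2$ colours.

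Let $uv$ be an edge of block $j$ whose ends have different types. By (i), at most $p+2p^{2/3}$ edges can clash with it, and their ends outside $\{u,v\}$ are all distinct. Condition on $w_{u,j}$, on $w_{v,j}$ and on the priority $t$ of $uv$. Each of those edges then causes $uv$ to be uncoloured with probability $t/p$, independently. So $uv$ stays coloured with probability at least
\[
\int_0^1(1-t/p)^{p+2p^{2/3}}\,dt=1-\e^{-1}-o(1)\;.
\]
By (i), at most $p$ edges at any vertex have ends of the same type. Thus the number $X_v$ of uncoloured edges at $v$ has $\E X_v\le(\e^{-1}+o(1))\Delta$.

Different blocks use disjoint sets of random variables. So, by (ii), $X_v$ is a sum of $p$ independent variables with values in $[0,p^3]$, and the Hoeffding bound gives
\[
\Pr\left(X_v\ge\E X_v+p^{11/3}\right)\le\exp(-2p^{1/3})\;.
\]
Only choices made within distance $2$ of $v$ affect $X_v$, so each of these events is mutually independent of all but $O(\Delta^4)$ others. As $p^{11/3}=o(\Delta)$, the Local Lemma completes the proof.
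\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c4}]
Fix a small $\eps>0$. By Lemma~\ref{lem:round}, there is $\Delta_0$ such that
\[
\Phi_{C_4}(\Delta)\le(1+\eps)\sqrt{2\Delta}+\Phi_{C_4}\bigl(\lfloor(\e^{-1}+\eps)\Delta\rfloor\bigr)
\]
for all $\Delta\ge\Delta_0$. A greedy proper edge-colouring shows that $\Phi_{C_4}(\Delta_0)\le2\Delta_0$. Summing the geometric series,
\[
\Phi_{C_4}(\Delta)\le\frac{(1+\eps)\sqrt{2\Delta}}{1-\sqrt{\e^{-1}+\eps}}+2\Delta_0\;,
\]
which proves the upper bound.

For the lower bound we use Yang's theorem~\cite[Theorem~1.1]{Yang} that there are $2^{(1/2+o(1))n^{3/2}}$ many $C_4$-free graphs on $[n]$. Let $n=4\Delta$, and let $\beta=2-\frac34\log_23$ be the binary entropy of $1/4$. With $\rho=1/4-n^{-1/3}$, the random graph $G(n,\rho)$ has, with high probability, maximum degree at most $\Delta$ and $(1/4+o(1))\binom n2$ edges. Each such outcome has probability $2^{-(\beta+o(1))n^2/2}$, so there are at least $2^{(\beta-o(1))n^2/2}$ of them. Each is a union of $\Phi_{C_4}(\Delta)$ many $C_4$-free graphs on $[n]$. Therefore
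\[
\Phi_{C_4}(\Delta)\cdot(1/2+o(1))n^{3/2}\ge(\beta-o(1))n^2/2\;,
\]
that is, $\Phi_{C_4}(\Delta)\ge(2\beta-o(1))\sqrt{\Delta}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix an integer $k\ge\max\{13,2/\eps\}$ and put $\gamma=1/4+1/k<1/3$. Implicit constants in this section depend only on $k$. We build $H$ in three steps.
\begin{itemize}
\item A \emph{ladder} with ends $s,t$ has disjoint \emph{levels} $T_1=\{s\},T_2,\dots,T_{2k-1},T_{2k}=\{t\}$, where $|T_i|=2$ for $1<i<2k$. For all $i<2k$, $u\in T_i$ and $v\in T_{i+1}$, it also has a new vertex adjacent to just $u$ and $v$.
\item The graph $J$ has four special vertices $x,y,a,b$. It consists of the edges $ya$ and $yb$, a ladder with ends $x,a$ and a ladder with ends $x,b$. The ladders avoid $y$ and share only $x$. We call $(x,y)$ the \emph{terminals} of $J$, and we write $J^+$ for $J$ with the edge $xy$ added.
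\item The graph $H$ has six vertices $x_1,x_2,x_3,y_1,y_2,y_3$ and, for all $i\ne j$, a copy of $J$ with terminals $(x_i,y_j)$. Apart from their terminals, these six copies are disjoint.
\end{itemize}
The \emph{interior} of a ladder, or of a copy of $J$, is its set of vertices other than the ends or terminals. The graph $H$ is connected and bipartite, with the $x_i$ and all the levels on one side. Let $h=|V(H)|$.

We first colour the clique. The decomposition into pieces of a generalised quadrangle is of the kind used for $C_6$ in~\cite{LL}; what has to be checked is that the pieces avoid $H$.

\begin{lemma}\label{lem:clique}
$\phi_H(K_n)=O(n^{2/3})$.
\end{lemma}
\begin{proof}
Let $q$ be a power of $2$, and equip $\F_q^4$ with the nondegenerate alternating form
\[
\langle X,Y\rangle=X_0Y_3-X_3Y_0+X_1Y_2-X_2Y_1\;.
\]
The \emph{points} are the $1$-dimensional subspaces, and the \emph{lines} are the $2$-dimensional subspaces $\ell$ with $\ell=\ell^\perp$. Let $W(q)$ be their incidence graph. It has no $6$-cycle, because pairwise orthogonal points span a subspace of dimension at most $2$. Since $q$ is even, $W(q)$ has an automorphism that exchanges points with lines~\cite[3.2.1]{PT}.

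Suppose that $W(q)$ contains $H$. Using this automorphism, we may assume that the $x_i$ and all the levels consist of points. Consider a ladder with ends $s,t$, and let $U_i$ be the span of $T_i$. Points in consecutive levels lie on a common line, so they are orthogonal. As $\dim U_i=2$ for $1<i<2k$, we get $U_{i+1}=U_i^\perp$ for $2\le i\le2k-2$. Hence $U_{2k-1}=U_2^\perp$. Now $s\subseteq U_2^\perp$ and $t\subseteq U_{2k-1}^\perp=U_2$, so $s$ and $t$ are orthogonal.

In each copy of $J$, the point $x$ is therefore orthogonal to both $a$ and $b$. These two points span the line $y$, so $x\subseteq y^\perp=y$. Thus $x_i$ is adjacent to $y_j$ for all $i\ne j$, which gives a $6$-cycle. We conclude that $W(q)$ is $H$-free.

For $\beta\in\F_q^3$, the vectors $(1,0,\beta_2,\beta_3)$ and $(0,1,\beta_1,\beta_2)$ span a line, and different $\beta$ give different lines. Identify both sides of $K_{q^3,q^3}$ with $\F_q^3$, and give the edge $(\alpha,\beta)$ the colour
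\[
(\alpha_2-\beta_2-\alpha_1\beta_1,\;\alpha_3-\beta_3-\alpha_1\beta_2)\in\F_q^2\;.
\]
This colour is $(i,j)$ precisely when $(1,\alpha_1,\alpha_2-i,\alpha_3-j)$ lies on the line given by $\beta$. So every colour class embeds in $W(q)$, and $\phi_H(K_{n,n})\le4n^{2/3}$ for all $n$. Since $H$ is connected, $\phi_H(K_{2n})\le\phi_H(K_{n,n})+\phi_H(K_n)$, and the lemma follows by summing a geometric series.
\end{proof}

The key step is that $J^+$ appears in graphs that are polynomially sparser than $W(q)$.

\begin{theorem}\label{thm:gadget}
There is $c=c(k)$ such that every bipartite graph with parts $P,L$, with $n$ vertices and with at least $cn^{1+\gamma}$ edges, contains a copy of $J^+$ with $x\in P$.
\end{theorem}
\begin{proof}
Let $c$ be large, and suppose that $F$ is a counterexample. Implicit constants will not depend on $c$. By Lemma~\ref{lem:ext}(c), after passing to a subgraph and redefining $n$, we may assume that all degrees lie between $d$ and $D=Kd$, where $d\ge cn^\gamma/K$. In particular, $d$ is large and $|L|\ge n/(K+1)$.

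We call the vertices in $P$ points and those in $L$ lines, and we treat a line as the set of its neighbours. Let $\lambda(u,v)$ be the number of lines containing the points $u$ and $v$. Sums over pairs of points are over ordered pairs and include $u=v$, unless stated otherwise. The first claim uses the distinction between heavy and light pairs from work on subdivisions such as~\cite{CL}.

\begin{claim}\label{clm:codeg}
$\sum_{u,v}\lambda(u,v)^2=O(nd^2)$.
\end{claim}
\begin{proof}
Call a pair of distinct points \emph{heavy} if $\lambda(u,v)\ge h$. Let $T$ be the path with $4k-1$ vertices. The heavy pairs within a line $y$ cannot contain $T[2]$. Otherwise we could place the levels of both ladders of $J$ on $y$, and choose the remaining vertices of the ladders greedily, to obtain $J^+$. It follows that no line has $h$ pairwise heavy points. Also, by Lemma~\ref{lem:ext}(b), each line has $O(D^{3/2})$ heavy pairs.

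The terms with $u=v$ contribute at most $nD^2$, and the other pairs that are not heavy contribute at most $h\sum\lambda(u,v)\le hnD^2$. The heavy pairs with $\lambda(u,v)\le2h\sqrt D$ contribute at most $2h\sqrt D\cdot O(nD^{3/2})=O(nD^2)$.

For the remaining terms, fix $u$ and let $U=\{v\ne u:\lambda(u,v)>2h\sqrt D\}$. Put
\[
\sigma=\sum_{v\in U}\lambda(u,v)=\sum_{\ell\ni u}|\ell\cap U|\;,
\]
so that $|U|\le\sigma/(2h\sqrt D)$. By Tur\'an's theorem, at least $|\ell\cap U|^2/h$ ordered pairs from $\ell\cap U$ are not heavy, counting those with equal entries. We sum this over the lines through $u$. The pairs with equal entries are counted $\sigma$ times in total, and every other pair is counted fewer than $h$ times. By convexity,
\[
\frac{\sigma^2}{hD}\le\frac1h\sum_{\ell\ni u}|\ell\cap U|^2\le\sigma+h|U|^2\le\sigma+\frac{\sigma^2}{4hD}\;.
\]
Hence $\sigma\le2hD$, and $\sum_{v\in U}\lambda(u,v)^2\le D\sigma\le2hD^2$. Summing over $u$ proves the claim.
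\end{proof}

\begin{claim}\label{clm:gamma}
There are a graph $\Gamma$ on $P$ with $\Omega(nd^2)$ edges and, for each edge $f$ of $\Gamma$, a line $\ell(f)\supseteq f$, such that $\Gamma$ has no copy of $C_{2k}[2]$ whose edges all have different lines.
\end{claim}
\begin{proof}
We have $\sum_{u\ne v}\lambda(u,v)\ge|L|d(d-1)=\Omega(nd^2)$. By Claim~\ref{clm:codeg} and the Cauchy--Schwarz inequality, $\Omega(nd^2)$ pairs of distinct points are collinear.

Call distinct points $s,t$ \emph{linked} if, for every set $Z$ of at most $h$ vertices, $F$ has a ladder with ends $s,t$ whose interior avoids $Z$. If a line $y$ contained distinct points $x,a,b$ with $x$ linked to both $a$ and $b$, then choosing the two ladders in turn would give $J^+$. So the linked pairs within each line form a matching, and $\Omega(nd^2)$ collinear pairs are not linked.

For each such pair $f=st$, choose a line $\ell(f)\supseteq f$. Choose also a set $Z_f$ of at most $h$ vertices, none of them $s$, $t$ or $\ell(f)$, such that the interior of every ladder with ends $s,t$ meets $Z_f\cup\{\ell(f)\}$. Let $Y$ be a uniformly random subset of $V(F)$. Put $f$ in $\Gamma$ if $s,t,\ell(f)\in Y$ and $Z_f\cap Y=\emptyset$. This has probability at least $2^{-h-3}$, so we may fix $Y$ for which $\Gamma$ has $\Omega(nd^2)$ edges.

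Suppose that $\Gamma$ has a copy of $C_{2k}[2]$ whose edges all have different lines, with vertex classes $T_1,\dots,T_{2k}$ in cyclic order. Take $s\in T_1$ and $t\in T_{2k}$, so that $f=st$ is an edge of this copy. The levels $\{s\},T_2,\dots,T_{2k-1},\{t\}$ and the lines of the edges between consecutive levels form a ladder. This ladder lies in $Y$ and avoids $\ell(f)$, contrary to the choice of $Z_f$.
\end{proof}

We now find such a copy of $C_{2k}[2]$ in $\Gamma$, which is the desired contradiction. Let $\nu(u,u')$ be the number of common neighbours of $u$ and $u'$ in $\Gamma$. Let $Q=\sum_{u,u'}\nu(u,u')^2$ be the number of closed walks $(u,v,u',v')$ of length $4$ in $\Gamma$. This is at least the fourth power of the average degree, so $Q=\Omega(d^8)$.

Let $R$ count those walks for which $\ell(uv)=\ell(uv')$. Given $v$ and $v'$, there are at most $D\lambda(v,v')$ choices for $u$ and $\nu(v,v')$ choices for $u'$. By the Cauchy--Schwarz inequality and Claim~\ref{clm:codeg},
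\[
R\le D\sum_{v,v'}\lambda(v,v')\nu(v,v')=O\bigl(d^2\sqrt{nQ}\bigr)=O\bigl(\sqrt n/d^2\bigr)\,Q\;.
\]
Also, at most $nD^4=O(n/d^4)Q$ of the walks have all their vertices on one line. So both of these counts are at most $\eta Q$, for some
\begin{equation}\label{eq:eta}
0<\eta=O\bigl(c^{-2}n^{-2/k}\bigr)\;.
\end{equation}
If two opposite edges of a walk have the same line, then all four vertices lie on that line. Hence at most $5\eta Q$ walks have two edges with the same line.

Call a walk $(u,v,u')$ \emph{popular} if more than $32\eta\,\nu(u,u')$ common neighbours $v'$ of $u$ and $u'$ satisfy $\ell(uv')=\ell(uv)$. The number of closed walks $(u,v,u',v')$ with $(u,v,u')$ popular is
\[
\sum_{(u,v,u')\text{ popular}}\nu(u,u')\le\frac{R}{32\eta}\le\frac Q{32}\;.
\]
Call a closed walk of length $4$ \emph{good} if its four edges have different lines and none of the eight directed two-edge walks along it is popular. A good walk has four distinct vertices. For large $c$, at least $Q-5\eta Q-Q/4\ge Q/2$ walks are good.

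Define a graph on $P\times P$ by joining $(u,u')$ to $(v,v')$ whenever $(u,v,u',v')$ is good. This relation is symmetric, and the graph has at least $Q/4$ edges. One at a time, delete vertices $T$ whose current degree is zero or less than $\nu(T)^2/4$. Fewer than $Q/4$ edges are lost. So we are left with a nonempty graph $\A$, without isolated vertices, in which $d_\A(T)\ge\nu(T)^2/4$ for all $T$. Label each vertex of $\A$ with its two points and each edge with its four lines.

Fix a vertex $T=(u,u')$ of $\A$, and write $\nu=\nu(T)$. Good walks contain no popular walks, so a given line equals $\ell(uv)$ for at most $32\eta\nu\cdot\nu$ neighbours $(v,v')$ of $T$. The same holds for $\ell(uv')$, $\ell(u'v)$ and $\ell(u'v')$. Since some walk $(u,v,u')$ is not popular, we also have $1\le32\eta\nu$. Hence a given point occurs in at most $2\nu\le64\eta\nu^2$ neighbours of $T$. In both cases the count is at most $128\eta\nu^2\le512\eta\,d_\A(T)$.

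By~\eqref{eq:eta}, Lemma~\ref{lem:cycle} applies with $\theta=512\eta$ and $N=n^2$ once $c$ is large. The closed walk it provides is a copy of $C_{2k}[2]$ in $\Gamma$ whose edges all have different lines. This contradicts Claim~\ref{clm:gamma}.
\end{proof}

From now on we identify graphs with their edge sets.

\begin{corollary}\label{cor:cont}
Let $P,L$ be disjoint sets with $|P|+|L|=n$. There is a family $\C$ of at most $\exp(O(n^{1+\gamma}\log n))$ many $C_6$-free subgraphs of $P\times L$ with the following property. Every $H$-free graph $F\subseteq P\times L$ either has $O(n^{1+\gamma})$ edges, or has at least half of its edges in a single member of $\C$.
\end{corollary}
\begin{proof}
For $S\subseteq P\times L$, let $S^*$ be the set of pairs $(u,v)\in P\times L$ such that, for every set $Z$ of at most $h$ vertices, $S$ contains a copy of $J$ with terminals $(u,v)$ whose interior avoids $Z$. Put $g=2^{h+2}cn^{1+\gamma}$, with $c$ as in Theorem~\ref{thm:gadget}. We first show that
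\begin{equation}\label{eq:closure}
|S\setminus S^*|\le g\qquad\text{for every }S\subseteq P\times L\;.
\end{equation}
For each $f\in S\setminus S^*$, choose a set $Z_f$ of at most $h$ vertices, disjoint from $f$, that meets the interior of every copy of $J$ in $S$ with terminals $f$. Let $Y$ be a uniformly random set of vertices, and keep $f$ if $f\subseteq Y$ and $Z_f\cap Y=\emptyset$. Each such $f$ is kept with probability at least $2^{-h-2}$. The kept edges contain no $J^+$ with $x\in P$, since the interior of its $J$ would lie in $Y$ and so miss $Z_{xy}$. Now Theorem~\ref{thm:gadget} gives~\eqref{eq:closure}.

Let $\C$ consist of those graphs $S^*$ that are $C_6$-free and arise from a set $S$ with $|S|\le8g$. Then $|\C|\le\exp(O(g\log n))$.

Let $F$ be $H$-free with $|F|>4g$. Form $S\subseteq F$ by including each edge independently with probability $\rho=4g/|F|$. The terminals of $J$ are not adjacent, so for each $f\in F$ the events $f\in S$ and $f\in S^*$ are independent. By~\eqref{eq:closure},
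\[
\rho\,\E|F\setminus S^*|=\E|S\setminus S^*|\le g\;.
\]
Thus $\E|F\setminus S^*|\le|F|/4$, while $\E|S|=4g$. By Markov's inequality, some $S$ satisfies both $|F\setminus S^*|\le|F|/2$ and $|S|\le8g$.

If $S^*$ contained a $6$-cycle, we could replace its edges one by one with copies of $J$ in $S$, each time avoiding the cycle and all interiors chosen earlier. This would give a copy of $H$ in $S\subseteq F$. Hence $S^*\in\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every graph has a bipartite subgraph with at least half of its edges. So Corollary~\ref{cor:cont} and Lemma~\ref{lem:ext}(a) give $\ex(n,H)=O(n^{4/3})$. Together with Lemma~\ref{lem:clique} and the inequality $\phi_H(K_n)\ex(n,H)\ge\binom n2$, this proves (a).

For (b), let $r=\lceil\Delta^{1/11}\rceil$ and $n=2r\Delta=\Theta(\Delta^{12/11})$. Let each of $P$ and $L$ consist of $\Delta$ disjoint groups of $r$ vertices. Form $G$ by placing an independent, uniformly random perfect matching between each group of $P$ and each group of $L$. Then $G$ is $\Delta$-regular. One such matching contains $j\le r$ prescribed edges with probability at most $(r-j)!/r!\le(r!)^{-j/r}\le(\e/r)^j$. Hence $G$ contains any $m$ prescribed edges with probability at most $(\e/r)^m$.

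Let $\C$ be given by Corollary~\ref{cor:cont}, and put $m=\lfloor\frac12n\Delta^{3/11+\eps}\rfloor$. By Lemma~\ref{lem:ext}(a), every $C\in\C$ has $|C|/r=O(n^{4/3}/r)=O(n\Delta^{3/11})=o(m)$. For large $\Delta$, it follows that
\[
\Pr(|G\cap C|\ge m)\le\binom{|C|}{m}\left(\frac{\e}{r}\right)^m\le\left(\frac{\e^2|C|}{rm}\right)^m\le \e^{-m}\;.
\]
Since $k\ge2/\eps$, we also have
\[
n^{1+\gamma}\log n=O\bigl(n\Delta^{3/11+12/(11k)}\log\Delta\bigr)=o(m)\;.
\]
Thus $|\C|=\e^{o(m)}$, and there is a choice of $G$ with $|G\cap C|<m$ for all $C\in\C$. By Corollary~\ref{cor:cont}, every $H$-free subgraph of this $G$ has at most $2m\le n\Delta^{3/11+\eps}$ edges. As $G$ has $n\Delta/2$ edges, $\phi_H(G)\ge\frac12\Delta^{8/11-\eps}$.
\end{proof}

\end{document}
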